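\documentclass{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Bounding Light: What we know before a terascale photon collider is built}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure of light is poorly measured, but it is not arbitrary.  I show
that positivity and the momentum sum rule of the photon confine the
leading-order $bb$-dijet background at a photon collider to 4.7--11 fb/GeV at
120 GeV, and that any two allowed sets of parton distributions give
predictions within a factor of 2 of each other.  The earlier estimate for the
same beams and cuts spans a factor of 4--8.  The new limits hold for every
functional form of the distributions and use no structure-function data.  I
also give a combination of mass spectra in which the direct and photon-gluon
backgrounds are exactly flat for any gluon distribution, with no loss of Higgs
signal.
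\end{abstract}

\maketitle

\section{INTRODUCTION\label{sec:intro}}

A photon collider would determine the two-photon width of the Higgs boson by
counting $\gamma\gamma\to h\to b\bar b$ events \cite{Badelek}.  Part of the
background comes from quarks and gluons inside the photons.  Sullivan
\cite{Sullivan} estimated at leading order (LO) that the photon parton
distribution functions (PDFs) leave $\gamma g\to b\bar b$ uncertain by a factor
of 3 or more.  He found a total background at 120 GeV of 5--20 fb/GeV, or more
conservatively 3--25 fb/GeV, and concluded that only the collider itself could
settle the matter.  In this paper I replace that estimate by two-sided limits
that do not depend on any fit.  I then show that the shape of the largest
resolved term can be fixed without knowing the gluon at all.

I use the beams and cuts of Ref.\ \cite{Sullivan}.  Each photon has a flat
spectrum from 25 to 200 GeV, so $W_{\max}=400$ GeV, and the jets satisfy
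$E_{Tb}>40$ GeV, $|\eta_b|<4$ and $\Delta R>0.1$.  Only the first cut acts at
LO, since it implies $|\eta_b|<\ln10$ and the jets are back to back.  I take
unpolarized beams with spectra normalized to one, $\alpha=1/137.04$, and a
one-loop coupling with $\alpha_s(M_Z)=0.118$.  Quarks are massless above
thresholds at $m_c=1.3$ GeV and $m_b=4.5$ GeV, and the hard scale is $\mu=120$
GeV.  All PDFs are quoted in units of $\alpha$.

For a dijet of mass $M$, define $v=[1-(80\ \mathrm{GeV}/M)^2]^{1/2}$ and
$\ell=\ln[(1+v)/(1-v)]$.  The Born cross sections inside the cuts are
\begin{equation}
\hat\sigma_{\gamma\gamma}=\frac{4\pi\alpha^2}{27M^2}(\ell-v),\qquad
\hat\sigma_{\gamma g}=\frac{2\pi\alpha\alpha_s}{9M^2}(\ell-v).
\label{eq:born}
\end{equation}
With $w=v/2+v^3/6$ and $X=8v/(1-v^2)+v-2\ell$, the parton-parton cross sections
\cite{CKR} are, in units of $\pi\alpha_s^2/M^2$,
\begin{equation}
\hat\sigma_{q\bar q}=\frac{4w}9,\quad
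\hat\sigma_{gg}=\frac{\ell-v}3-\frac{3w}8,\quad
\hat\sigma_{b\bar b}=\frac{4(X+w)}9+\frac{8\ell-12v}{27},\quad
\hat\sigma_{bb}=\frac{4X}9-\frac{8\ell}{27}.
\end{equation}
At 120 GeV these equal 0.1963, 0.2275, 5.019 and 4.013.  I omit electroweak
exchange between partons.  It produces the $Z$ peak, but at 120 GeV it is a
few-percent correction to the resolved-resolved term.

It is convenient to use $\xi=\ln(1/x)$ and the momentum densities
$p_a(\xi)=x^2f_a(x)$, for which Mellin convolutions become ordinary
convolutions, written $*$.  Let $\tau=M^2/W_{\max}^2$, $L=\ln(1/\tau)$ and
$D=\ln8$.  The two beam spectra combine into $(64/49)\phi$, where
\begin{equation}
\phi(u)=e^{-2u}\max\{0,\min(u,2D-u)\}\le\frac1{2e}.
\end{equation}
An ordered pair of partons contributes
$128\,\alpha^2\hat\sigma_{ab}\,(p_a*p_b*\phi)(L)/(49M\tau)$ to $d\sigma/dM$.
For a direct photon, $\alpha p_a$ is replaced by $\delta(\xi)$.  At $M=120$ GeV
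we have $L=2.4079$, and the background $B=d\sigma/dM$ is, in fb/GeV,
\begin{equation}
B=2.71+65.1\,J_g+14.1\Big[0.393\!\!\sum_{q=u,d,s,c}\!\!J_{qq}
+18.07\,J_{bb}+0.228\,J_{gg}\Big],
\label{eq:B}
\end{equation}
with $J_g=(p_g*\phi)(L)$ and $J_{aa}=(p_a*p_a*\phi)(L)$.  The three terms are
the direct, direct-resolved and resolved-resolved contributions.

The resolved background to Higgs production was identified in Ref.\
\cite{Eboli}.  Cuts against it were studied in Ref.\ \cite{BBB}, and a full
simulation of the width measurement is given in Ref.\ \cite{Niezurawski}.  The
newest PDFs come with replica uncertainties.  VALO1.0 \cite{VALO} fits five
parameters to $F_2^\gamma$, and finds robust quarks but a largely unconstrained
LO gluon.  PL$\gamma$26 \cite{PL} fits six parameters to jet data at
next-to-leading order (NLO).  Both restrict the large-$x$ form of the gluon, so
their error bands are conditional on an ansatz.  The momentum sum rule that I
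use instead is due to Schuler and Sj\"ostrand \cite{SaS} and to Frankfurt and
Gurvich \cite{FG}.  It has served to construct or test particular
parametrizations \cite{SaS,AGL,SAL}.  To my knowledge it has not been turned
into a limit on a hard cross section that covers all of them.

\section{LIMITS ON THE $bb$-DIJET CROSS SECTION\label{sec:limits}}

At LO the sum rule states that the partons carry momentum $0.55\,\alpha$ at a
scale of 0.6 GeV, with an error of about 20\% \cite{SaS,Vogt}.  The momentum
grows by $(\alpha/\pi)\sum_qe_q^2$ per unit of $\ln\mu^2$.  At $\mu_0=1.3$ GeV
it is therefore $(0.88\pm0.11)\alpha$.  Let $m_q$ be the momentum of all quarks
and antiquarks at $\mu_0$, and $m_g$ that of the gluon, in units of $\alpha$.
I call an input \textit{allowed} if $q=\bar q$ and
\begin{equation}
f_j(x,\mu_0)\ge0\quad(j=u,d,s,c,g),\qquad m\equiv m_q+m_g\le1 .
\label{eq:allowed}
\end{equation}
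Nothing is assumed about shape, smoothness or flavor content.

The solution of the evolution equations is the familiar sum of a pointlike and
a hadronic part \cite{Witten,GRV},
\begin{equation}
p_a=p_a^{\rm pl}+\sum_jE_{aj}*p_j^0 ,
\end{equation}
where $p_j^0$ is the input and $p_a^{\rm pl}$ is the solution that vanishes at
$\mu_0$.  Both $p_a^{\rm pl}$ and the kernels $E_{aj}$ are non-negative and
supported on $\xi\ge0$.  This is the standard positivity of LO evolution
\cite{BST}: the photon source and the real-emission kernels are non-negative,
and the virtual terms are diagonal and exponentiate.  The kernel $E_{gq}$ is
the same for every input flavor.

Define the response functions $R_g=E_{gg}*\phi$ and $R_q=E_{gq}*\phi$.  A unit
of input momentum placed at $\xi$ adds $R_j(L-\xi)$ to $J_g$.  Evolution to 120
GeV spreads even a delta function over a wide range of $\xi$, so these
functions are small everywhere.  In the Appendix I prove
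\begin{gather}
0.0317\le J_g^{\rm pl}\le0.0354,\label{eq:Jpl}\\
R_g(u)\le0.0565\ \ \text{and}\ \ R_q(u)\le0.024\ \ \text{for all }u\le L,
\qquad R_g(3/2)\ge0.0463 .\label{eq:R}
\end{gather}

Now compare two allowed inputs, the second obtained from the first by adding
non-negative distributions with momenta $\delta m_g$ and $\delta m_q$.  Call
the evolved densities $p_a$ and $p_a'=p_a+\delta p_a$.  Then $\delta p_a\ge0$,
and integrating Eq.\ (\ref{eq:R}) against the added input gives
\begin{equation}
0\le(\delta p_g*\phi)(u)\le0.0565\,\delta m_g+0.024\,\delta m_q
\qquad(u\le L).
\label{eq:dJ}
\end{equation}

I first treat the resolved-resolved term.  It needs only Eq.\ (\ref{eq:dJ}) and
the momenta $\langle a\rangle=\int p_a\,d\xi$ at 120 GeV.  The pointlike
momenta, given in the Appendix, are
\begin{equation}
\langle u\rangle=\langle c\rangle=0.539,\quad
\langle d\rangle=\langle s\rangle=0.139,\quad
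\langle b\rangle=0.1085,\quad\langle g\rangle=0.503 .
\end{equation}
A unit of gluon input adds 0.117 to
$\langle u\rangle+\langle d\rangle+\langle s\rangle+\langle c\rangle$, 0.0184
to $\langle b\rangle$, and 0.730 to $\langle g\rangle$.  For a unit of quark
input the numbers are 0.342, 0.0056 and 0.306.  Every allowed input therefore
has $\langle q\rangle\le0.881$, $\langle b\rangle\le0.127$ and
$\langle g\rangle\le1.233$.

The change in a luminosity is
$\delta J_{aa}=[(p_a+p_a')*\delta p_a*\phi](L)\ge0$.  For quarks I bound it
with $\phi\le1/(2e)$, and for gluons with Eq.\ (\ref{eq:dJ}):
\begin{equation}
\delta J_{qq}\le\frac{0.881}e\,\delta\langle q\rangle,\quad
\delta J_{bb}\le\frac{0.127}e\,\delta\langle b\rangle,\quad
\delta J_{gg}\le2.466\,(0.0565\,\delta m_g+0.024\,\delta m_q).
\end{equation}
The last term of Eq.\ (\ref{eq:B}) thus rises by at most
$0.88\,(\delta m_g+\delta m_q)$ fb/GeV.  Its pointlike value is a fixed number
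with no PDF uncertainty.  The inequality $J_{aa}\le\langle a\rangle^2/(2e)$
places that number between 0 and 1.34 fb/GeV.

Most of the uncertainty is in the direct-resolved term.  By Eq.\
(\ref{eq:Jpl}) its pointlike value lies between 2.06 and 2.31 fb/GeV.  No
allowed input can give less, because these gluons are radiated by quarks that
the photon produces perturbatively.  By Eq.\ (\ref{eq:dJ}) the term rises by at
most $3.68\,\delta m_g+1.57\,\delta m_q$ fb/GeV.  Hence $\gamma g\to b\bar b$
contributes between 2.0 and 6.0 fb/GeV, and two allowed predictions for it
differ by at most a factor $1+0.0565/0.0317<2.8$.

Adding the two terms gives $0\le\delta B\le(4.6\,\delta m_g+2.5\,\delta m_q)$
fb/GeV.  Taking the first input to be zero, we obtain the main result.  Every
allowed input satisfies
\begin{equation}
0\le B-B^{\rm pl}\le(4.6\,m_g+2.5\,m_q)\ \text{fb/GeV},\qquad
4.7\le B^{\rm pl}\le6.4\ \text{fb/GeV},
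\label{eq:main}
\end{equation}
where $B^{\rm pl}$ is the same for all inputs.  In particular,
\begin{equation}
4.7\le B\le11\ \text{fb/GeV},\qquad
\frac{B_{\max}}{B_{\min}}\le1+\frac{4.6}{4.7}<2 .
\label{eq:range}
\end{equation}
If the quark input is frozen at any chosen form with momentum $m_q$, and the
gluon is left free, all predictions lie in a band of width $4.6\,(1-m_q)$
fb/GeV.  For $m_q\ge1/2$ they differ by less than a factor of 1.5.

Little more can be extracted from Eq.\ (\ref{eq:allowed}) alone.  The value
$B^{\rm pl}$ is attained whenever all the input momentum lies at $x<\tau$.  A
narrow gluon input with $m_g=1$ at $x=\tau e^{3/2}=0.40$ raises the
direct-resolved term by at least $65.1\times0.0463>3.0$ fb/GeV.  The true width
of the allowed band is therefore 3.0--3.7 fb/GeV for that term, and 3.0--4.6
fb/GeV for the total.

The ranges of Ref.\ \cite{Sullivan} have widths of 15 and 22 fb/GeV, and their
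ends differ by factors of 4 and 8.  That paper does not state its coupling or
scale, and it describes the direct term as smaller, relative to $\gamma g$,
than I find it.  The ratios are therefore the safer comparison.  Some fits also
exceed the sum rule, whose use has been debated \cite{Nisius}.  The GRV LO set
exceeds it by about 40\% at $\mu^2=4$ GeV$^2$ \cite{Vogt}, which corresponds to
$m\approx1.3$--$1.4$.  Such inputs are easily covered.  For $m>1$ the limits on
$\langle a\rangle$ grow by at most a factor $m$, so
\begin{equation}
B\le(6.4+3.68\,m+0.88\,m^2)\ \text{fb/GeV}.
\end{equation}
This is 13.3 fb/GeV at $m=1.4$.  Reaching 20 fb/GeV requires $m>2.3$, which is
2.6 times the central value of the sum rule.

\section{THE SHAPE OF THE BACKGROUND\label{sec:shape}}

A Higgs peak is measured against its sidebands, so the shape of the background
matters as much as its size.  At LO the dijet mass and rapidity $Y$ determine
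the energies entering the hard collision.  As fractions of 200 GeV they are
$z_{1,2}=(M/W_{\max})e^{\pm Y}$.  Cuts on these fractions were used in Ref.\
\cite{BBB} to suppress resolved events.  I keep the events with
$z_1,z_2\ge1/8$.  Every collision of two direct photons passes, so no signal is
lost.  For the events kept, define
\begin{equation}
n(M)=\frac{M}{\ell-v}\,\frac{d\sigma}{dM}.
\end{equation}
Then, for \textit{any} gluon distribution, the sum of the direct and
direct-resolved continua obeys
\begin{equation}
n(M)+n(\sqrt8\,M)=\text{constant},\qquad 80<M\le141\ \text{GeV},
\label{eq:flat}
\end{equation}
when a common scale $\mu$ is used at all masses.

To prove this, set $\zeta_i=\ln(1/z_i)\in[0,D]$.  In this range the photon flux
is $8/7$, and the gluon flux is $(8/7)\alpha G(\zeta)$ with
$G(\zeta)=\int_z^1g(x)\,dx/x$.  The two cross sections in Eq.\ (\ref{eq:born})
have the same dependence on $M$, so
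\begin{equation}
\frac{d^2\sigma}{dz_1dz_2}=\frac{64}{49}\,\alpha\hat\sigma_{\gamma g}(M)
\Big[\frac2{3\alpha_s}+G(\zeta_1)+G(\zeta_2)\Big].
\end{equation}
Integrate along $\zeta_1+\zeta_2=L$, where $L$ now varies with $M$, and use the
symmetry $1\leftrightarrow2$.  The result is
\begin{equation}
n(M)=C\int_{\max(0,L-D)}^{\min(L,D)}
\Big[\frac2{3\alpha_s}+2G(\zeta)\Big]d\zeta ,
\end{equation}
with $C$ independent of $M$.  In the stated mass range $D\le L\le2D$, and the
interval is $[L-D,D]$.  At mass $\sqrt8M$, $L$ is replaced by $L-D$, and the
interval is $[0,L-D]$.  The two intervals join to form $[0,D]$ for every $M$,
which proves Eq.\ (\ref{eq:flat}).

The Higgs peak, at 125 GeV as well as at 120 GeV, therefore sits on a flat
pedestal.  The unknown gluon enters through one constant, which the sidebands
supply.  Neither positivity nor the sum rule is needed.  For any other spectrum
$F(z)$ that is positive on the same interval, the proof goes through if each
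event is weighted by $1/[F(z_1)F(z_2)]$ and $G$ is replaced by
$(F\otimes g)/F$.  The resolved-resolved term is not flattened.  Its
PDF-dependent part at 120 GeV stays below 0.88 fb/GeV for allowed inputs, since
a cut can only reduce a non-negative contribution.

The cut also improves the normalization.  It replaces $J_g$ in Eq.\
(\ref{eq:B}) by $\tau^2\int_{L-D}^DG\,d\zeta$, and
$\int_0^D\delta G\,d\zeta=64\,(\delta p_g*\phi)(D)$.  The limit from Eq.\
(\ref{eq:dJ}) is thus multiplied by $64\tau^2=0.52$, and the allowed band for
$\gamma g\to b\bar b$ narrows to less than 2.0 fb/GeV.

\section{CONCLUSIONS\label{sec:conclusion}}

An unconstrained gluon input does not imply an unconstrained cross section.
Perturbative radiation sets a floor on the $bb$-dijet background, and the
limited momentum available to the input sets a ceiling.  The two are less than
a factor of 2 apart.  A statistical error on the Higgs width that scales as
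$\sqrt B$ can thus be forecast to within a factor of 1.4 without measuring
photon structure.  In the measurement itself, Eq.\ (\ref{eq:flat}) removes the
need to know the shape of the gluon in photon-gluon fusion.

Like those of Ref.\ \cite{Sullivan}, these are statements about the PDF
uncertainty of an LO parton-level calculation.  They do not cover higher
orders, the choice of scale, beam polarization or detector effects.  A fit with
a fixed functional form may quote a narrower band, and I have not evaluated the
fits of Refs.\ \cite{VALO,PL} for this observable.  The limits here remain
valid whatever form a future fit adopts, provided it satisfies Eq.\
(\ref{eq:allowed}).

Electron-photon scattering can tighten the limits without measuring the gluon.
Each $0.1\,\alpha$ of input momentum that is located in the quark distributions
removes 0.46 fb/GeV from the limit on the width of the band.

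We have still to measure the gluons in light, but we can already say how much
they can matter.

\appendix
\section{PROOF OF THE NUMERICAL LIMITS}

All numbers below are hand evaluations of closed formulas.  The only
approximation, apart from rounding, is the truncation of a Fourier series, and
its remainder is bounded explicitly.

\textit{Moments.}  Let $f(N)=\int_0^1x^{N-1}f\,dx$ and
$\Sigma=\sum_q(q+\bar q)$.  The LO equations are \cite{GRV,Vogt}
\begin{equation}
\frac{d}{d\ln\mu^2}\binom\Sigma g=\frac{\alpha_s}{2\pi}\,\Gamma\binom\Sigma g
+\frac{3k}\pi\sum_qe_q^2\binom10,\qquad
\Gamma=\begin{pmatrix}\gamma_{qq}&n_fk\\ \gamma_{gq}&\gamma_{gg}\end{pmatrix},
\end{equation}
where, with $S=\gamma_E+\psi(N+1)$ and $\beta=11/2-n_f/3$,
\begin{align}
k&=\frac{N^2+N+2}{N(N+1)(N+2)},&
\gamma_{qq}&=\frac43\Big[\frac32+\frac1{N(N+1)}-2S\Big],\nonumber\\
\gamma_{gq}&=\frac43\,\frac{N^2+N+2}{(N-1)N(N+1)},&
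\gamma_{gg}&=6\Big[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S\Big]+\beta .
\end{align}
At 1.3, 4.5 and 120 GeV, $1/\alpha_s=3.15635$, 4.80322 and 8.80961.  In the
variable $t=\int\alpha_s\,d\ln\mu^2/(2\pi)$ we have
$1/\alpha_s\propto e^{\beta t}$.  The four- and five-flavor intervals have
lengths $t_4=0.100769$ and $t_5=0.158232$.

On each interval put $\bar\gamma=(\gamma_{qq}+\gamma_{gg})/2$,
$\Delta=(\gamma_{qq}-\gamma_{gg})/2$, $\rho^2=\Delta^2+n_fk\gamma_{gq}$, and
\begin{align}
H&=e^{\bar\gamma t}\,\frac{\sinh\rho t}\rho,&
U^\pm&=e^{\bar\gamma t}\cosh\rho t\pm\Delta H,\nonumber\\
Z&=\frac{1-e^{-\beta t}[U^++(\beta-\gamma_{qq})H]}
{(\beta-\bar\gamma)^2-\rho^2},&
V&=e^{-\beta t}H+(\beta-\gamma_{gg})Z .
\end{align}
The rows of $e^{\Gamma t}$ are $(U^+,n_fkH)$ and $(\gamma_{gq}H,U^-)$.  The
first column of $\int_0^te^{(\Gamma-\beta)s}ds$ is $(V,\gamma_{gq}Z)$.  Joining
the two intervals gives
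\begin{gather}
E_{gg}=U_5^-U_4^-+4k\gamma_{gq}H_5H_4,\qquad
E_{gq}=\gamma_{gq}(U_5^-H_4+H_5U_4^+),\nonumber\\
g^{\rm pl}=k\gamma_{gq}\big[32.0215\,(U_5^-Z_4+H_5V_4)+64.6038\,Z_5\big].
\label{eq:closed}
\end{gather}
The two constants are $6\sum_qe_q^2/\alpha_s$ at the upper end of each
interval.  Table \ref{tab:moments} lists these functions at $N=2+i\nu$.  At
$N=3/2$ they give $g^{\rm pl}=2.87$ and $E_{gg}=4.26$.

The quark momenta follow from the same matrices at $N=2$, together with the
nonsinglet equation, which has $\gamma_{qq}(2)=-16/9$ and no mixing.  The pair
$(\langle\Sigma\rangle,\langle\Sigma\rangle-10\langle b\rangle)$ equals
$(2.9300,1.8448)$ for the pointlike solution, $(0.2702,0.0871)$ per unit of
gluon input, and $(0.6940,0.6387)$ per unit of quark input.  The pointlike
solution also has $u=c$, $d=s$ and
$\langle u\rangle-\langle d\rangle=0.3996$.  These give the values used in
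Sec.\ \ref{sec:limits}.

\begin{table}[tb]
\caption{Moments at $N=2+i\nu$ and $\mu=120$ GeV.}\label{tab:moments}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\nu$&$|\Phi|$&$-\arg\Phi$&$g^{\rm pl}$&$E_{gg}$&$|E_{gq}|$&
$\mathrm{Re}\,(\Phi g^{\rm pl}e^{i\nu L})$\\ \hline
0  &0.2422&0     &$0.5032$         &$0.7298$         &0.3060&$0.1219$\\
0.5&0.2316&0.4628&$0.1899-0.3293i$ &$0.3615-0.3866i$ &0.2210&$0.0840$\\
1  &0.2031&0.9002&$-0.0357-0.2184i$&$0.1268-0.2969i$ &0.1251&$0.0438$\\
1.5&0.1650&1.2863&$-0.0702-0.1086i$&$0.0614-0.2204i$ &0.0754&$0.0210$\\
2  &0.1271&1.5972&$-0.0594-0.0547i$&$0.0325-0.1777i$ &0.0495&$0.0070$\\
2.5&0.0962&1.8199&$-0.0453-0.0299i$&$0.0143-0.1490i$ &0.0348&$-0.0004$\\
3  &0.0745&1.9670&$-0.0346-0.0176i$&$0.0020-0.1269i$ &0.0258&$-0.0025$\\
3.5&0.0605&2.0769&$-0.0271-0.0109i$&$-0.0062-0.1090i$&0.0200&$-0.0016$\\
4  &0.0507&2.1866&$-0.0216-0.0069i$&$-0.0114-0.0942i$&0.0159&$-0.0001$
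\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Inversion.}  Let $p$ be $p_g^{\rm pl}$, $E_{gg}$ or $E_{gq}$, let
$f(N)$ be its moment, and put $J=p*\phi$.  The Fourier transform of $J$ is
$\Phi f$ at $N=2+i\nu$, where $\Phi=(1-8^{-N})^2/N^2$.  The function $J$ is
continuous, non-negative and zero for $u\le0$, and its transform is
$O(\nu^{-2})$.  Poisson summation gives, for $0\le u<4\pi$,
\begin{equation}
J(u)+\sum_{n\ge1}J(u+4\pi n)=\frac1{2\pi}
{\sum_{\nu=0,\frac12,1,\dots}}'\mathrm{Re}\,\big(\Phi fe^{i\nu u}\big),
\end{equation}
where the prime halves the term $\nu=0$.  Let $T(u)$ be the part of the right
side with $\nu\le4$, and let $\epsilon$ bound the modulus of the rest.  Since
$\phi(u)\le2e^{-u/2}/(3e)$, we have $J(u)\le2e^{-u/2}f(3/2)/(3e)$.  Summing
this over the non-negative terms with $n\ge1$ yields
\begin{equation}
T(u)-\epsilon-4.6\times10^{-4}\,e^{-u/2}f(3/2)\le J(u)\le T(u)+\epsilon .
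\label{eq:enclose}
\end{equation}

\textit{Remainder.}  Take $\nu\ge4$.  Then $|N^2+N+2|\le|N(N+1)|$, so
$|k|\le1/\nu$ and $|\gamma_{gq}|\le4/(3\nu)$.  The $N$-dependent fractions in
$\gamma_{qq}$ and $\gamma_{gg}$ have negative real parts.  Binet's formula,
integrated twice by parts, gives $|\psi(z)-\ln z+1/(2z)|\le1/(6|z|^2)$ for
$\mathrm{Re}\,z>0$.  At $z=3+i\nu$ we have $\ln|z|\ge\ln\nu+9/(2|z|^2)$, and
hence $\mathrm{Re}\,S\ge\gamma_E+\ln\nu$.  It follows that
\begin{equation}
\mathrm{Re}\,\gamma_{qq}\le-3.2,\qquad
\mathrm{Re}\,\gamma_{gg}\le\beta-6\gamma_E-6\ln\nu\le-3.2 .
\end{equation}

Expand the evolution over a length $s\le t_4+t_5=0.259$ in the off-diagonal
entries of $\Gamma$.  A term with $n$ insertions is at most $e^{-3.2s}s^n/n!$
times the product of their moduli.  Each successive pair of insertions
contributes at most $\kappa^2=20/(3\nu^2)$.  Summing the odd terms gives
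\begin{equation}
|E_{gq}(s)|\le1.005\,\frac4{3\nu}\,s\,e^{-3.2s},
\label{eq:Egq}
\end{equation}
which is below $0.16/\nu$ at $s=0.259$.  Summing the even terms, and using the
stronger limit on $\gamma_{gg}$ when $n=0$, gives for the full evolution
\begin{equation}
|E_{gg}|\le1.139\,\nu^{-1.554}+0.437\,[\cosh(0.259\kappa)-1]
\le1.11\,\nu^{-3/2}.
\end{equation}

The pointlike gluon is $g^{\rm pl}=3k\int E_{gq}(s)\,d\omega$, where
$d\omega=\sum_qe_q^2\,d\ln\mu^2/\pi$ and $s$ is the length remaining to 120
GeV.  The five- and four-flavor intervals carry weights 2.555 and 0.878, with
mean $s$ equal to 0.0712 and 0.2051.  The total weight is 3.433, and the
overall mean is 0.1054.  The function $se^{-3.2s}$ is concave on this range, so
Eq.\ (\ref{eq:Egq}) and Jensen's inequality give $|g^{\rm pl}|\le1.05/\nu^2$.

Finally, $|\Phi|\le(65/64)^2/\nu^2$.  If $|f|\le A\nu^{-r}$, convexity bounds
the sum over $\nu\ge4.5$ by an integral, and we may take
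$\epsilon=(65/64)^2(A/\pi)\int_{4.25}^\infty\nu^{-2-r}d\nu$.  This is at most
0.0015 for $g^{\rm pl}$, 0.0040 for $E_{gg}$, and 0.0015 for $E_{gq}$.

\textit{Finite sums.}  For $g^{\rm pl}$, the last column of Table
\ref{tab:moments} gives $T(L)=0.0338$.  The third term on the left of Eq.\
(\ref{eq:enclose}) is 0.0004.  This proves Eq.\ (\ref{eq:Jpl}).

For $E_{gq}$, replacing each term by its modulus gives $T\le0.0223$, and so
$R_q\le0.024$.

For $E_{gg}$ the table gives
\begin{center}
\begin{tabular}{c|cccccccc}
$u$&0&0.5&1&1.25&1.5&1.75&2&2.5\\ \hline
$T(u)$&\ 0.0008\ &\ 0.0187\ &\ 0.0425\ &\ 0.0493\ &\ 0.0515\ &\ 0.0504\ &
\ 0.0477\ &\ 0.0417
\end{tabular}
\end{center}
and $|T''|\le\sum\nu^2|\Phi E_{gg}|/(2\pi)<0.097$.  On an interval of length
$h$, $T$ exceeds its larger endpoint value by at most $0.097h^2/8$.  Hence
$T\le0.0523$ on $[0,2.5]$, and $R_g\le0.0565$ there.  At $u=3/2$, Eq.\
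(\ref{eq:enclose}) gives $R_g\ge0.0515-0.0040-0.0010>0.0463$.  Rounding in the
table changes $T$ by less than $10^{-4}$, which the stated limits allow for.
This proves Eq.\ (\ref{eq:R}).

\begin{thebibliography}{99}
\bibitem{Badelek} B.~Badelek \textit{et al.}, Int.\ J.\ Mod.\ Phys.\ A
\textbf{19}, 5097 (2004).
\bibitem{Sullivan} Z.~Sullivan, ``Understanding Light: Why we need a terascale
photon collider,'' arXiv:hep-ph/0509012.
\bibitem{CKR} B.~L.~Combridge, J.~Kripfganz, and J.~Ranft, Phys.\ Lett.\ B
\textbf{70}, 234 (1977).
\bibitem{Eboli} O.~J.~P.~Eboli, M.~C.~Gonzalez-Garcia, F.~Halzen, and
D.~Zeppenfeld, Phys.\ Rev.\ D \textbf{48}, 1430 (1993).
\bibitem{BBB} M.~Baillargeon, G.~B\'elanger, and F.~Boudjema,
arXiv:hep-ph/9405359.
\bibitem{Niezurawski} P.~Nie\.zurawski, arXiv:hep-ph/0507004.
\bibitem{VALO} M.~Chithirasreemadam, V.~Guzey, F.~Hekhorn, I.~Helenius, and
H.~Paukkunen, arXiv:2606.07189.
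\bibitem{PL} A.~Buckley, F.~Krauss, P.~Meinzinger, and V.~A.~Narendran,
arXiv:2610.31224.
\bibitem{SaS} G.~A.~Schuler and T.~Sj\"ostrand, Z.\ Phys.\ C \textbf{68}, 607
(1995).
\bibitem{FG} L.~L.~Frankfurt and E.~G.~Gurvich, arXiv:hep-ph/9505406;
J.\ Phys.\ G \textbf{22}, 903 (1996).
\bibitem{AGL} H.~Abramowicz, E.~Gurvich, and A.~Levy, arXiv:hep-ph/9711355.
\bibitem{SAL} W.~S\l omi\'nski, H.~Abramowicz, and A.~Levy,
arXiv:hep-ph/0504003.
\bibitem{Vogt} A.~Vogt, arXiv:hep-ph/9709345, Secs.\ 2 and 4.
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B \textbf{120}, 189 (1977).
\bibitem{GRV} M.~Gl\"uck, E.~Reya, and A.~Vogt, Phys.\ Rev.\ D \textbf{45},
3986 (1992); \textbf{46}, 1973 (1992).
\bibitem{BST} C.~Bourrely, J.~Soffer, and O.~V.~Teryaev, Phys.\ Lett.\ B
\textbf{420}, 375 (1998).
\bibitem{Nisius} R.~Nisius, arXiv:hep-ex/9912049.
\end{thebibliography}

\end{document}
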